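\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Limiting Spectrum of the Totally Asymmetric Exclusion Process with Open Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the infinite-volume limit of the entire unscaled spectrum of the open totally asymmetric exclusion process, for all boundary rates. The limit consists of explicit bands and of a region bounded by a periodic chain of arches. The proof makes no assumption about which Bethe solutions are relevant. In the massive phases the result contains the de Gier--Essler gap and fixes the threshold for oscillatory relaxation. In the maximal current phase the spectrum reaches the imaginary axis at every multiple of $\ii\pi/2$, and we obtain the exact $L^{-2/3}$ damping rates of these oscillating modes.
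\end{abstract}

\maketitle

The totally asymmetric simple exclusion process (TASEP) is a lattice gas in which hard-core particles are driven from one reservoir to another. It is a basic model of transport far from equilibrium. Its stationary state, with low density, high density and maximal current phases, is known exactly \cite{stat}.

Relaxation is governed by the spectrum of a non-Hermitian matrix. De Gier and Essler \cite{dGE05} obtained Bethe equations for this spectrum and computed the gap, after identifying the relevant solution numerically. They found a transition inside the massive phases beyond which domain wall theory \cite{DS} fails; see also \cite{PBE}. Their method has since given selected higher levels \cite{dGE06} and gaps for partial asymmetry \cite{dGE08}. Using the decoupled equations of Cramp\'e and Nepomechie \cite{CN}, Godreau and Prolhac described the levels of size $L^{-3/2}$ in the maximal current phase and at its edge \cite{GP}. Very recently Liao, Yang and Zhang proved that these equations are complete at large fugacity, and constructed the KPZ scaling limit \cite{LYZ}.

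These asymptotic results concern selected levels or a shrinking neighbourhood of the origin. Further out, the spectra of small systems show prominent spikes, which have been studied on the ring \cite{Prolhac,NPH} and in a free-fermion variant of the open chain \cite{NPH}. To our knowledge the limit of the spectrum of the open TASEP has not been found, even heuristically. In this Letter we determine it rigorously. The results are collected in Eqs.~\eqref{main}--\eqref{tipbound}.

The process lives on $L$ sites. A particle hops to an empty right neighbour at rate 1. Particles enter an empty first site at rate $\alpha>0$ and leave the last site at rate $\beta>0$. The probability vector obeys
\begin{equation}
\dd p/\dd t=Mp .
\end{equation}
Let $\Sigma_L$ be the set of eigenvalues $\lambda$ of $-M$, which we call rates. We write $\Sigma_L\to\Sigma$ if every subsequential limit of rates $\lambda_L\in\Sigma_L$ lies in $\Sigma$, and every point of $\Sigma$ is the limit of a full sequence of rates. It suffices to check the second property on a dense subset of $\Sigma$.

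Throughout, $\alpha$ and $\beta$ are fixed, and
\[
A=1-2\alpha,\quad B=1-2\beta,\quad a=\tfrac{1-\alpha}{\alpha},\quad b=\tfrac{1-\beta}{\beta}.
\]
The letter $X$ runs over $A$ and $B$, counted separately even if equal. We put $X_+=\max(X,0)$, and $C$ denotes positive constants independent of $L$.

{\it Bethe's Ansatz:}
Let $M_\chi$ be $M$ with its off-diagonal injection entries multiplied by $\chi$. We use the equations of \cite{CN} in the variables of \cite{LYZ}, where $A$ and $B$ have the opposite sign. They ask for numbers $y_1,\dots,y_{L+2}$ and $c$ such that, identically in $t$,
\begin{gather}
\prod_j(t^2+y_j^2)=(1+t^2)^L(t^2+A^2)(t^2+B^2)+ct^2,\label{B1}\\
\prod_jy_j=AB,\qquad \prod_j(1+y_j)=2^{L+2}\alpha\beta\chi .\label{B2}
\end{gather}
To a solution one assigns
\begin{equation}
4\lambda=L-A-B-\sum_jy_j .\label{B3}
\end{equation}
Our only input from the literature is Theorem 1.7 of \cite{LYZ}: {\it for $L\ge2$, $\alpha,\beta>0$ and all sufficiently large $|\chi|$, there are exactly $2^L$ solutions up to ordering, and their values of $\lambda$ are the $2^L$ distinct eigenvalues of $-M_\chi$.}

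To reach $\chi=1$, regard the solutions with $\chi$ free as an algebraic set $\mathcal V$, whose coordinates are the first $L+1$ elementary symmetric functions of the $y_j$. It is cut out by $L$ equations, the coefficients of $t^4,\dots,t^{2L+2}$ in \eqref{B1}, so it has no isolated points. As $c\to\infty$, one $y_j$ tends to $0$ and the others to $\infty$, so $\chi\to\infty$. Hence $\chi$ is a proper map on $\mathcal V$, its fibres are finite, and each irreducible component of $\mathcal V$ is a curve on which $\chi$ is unbounded. The polynomial $\det(\lambda+M_\chi)$ vanishes at infinitely many points of each component, and therefore on $\mathcal V$.

Conversely, the image of $\mathcal V$ under the proper map $(\chi,\lambda)$ is algebraic. The determinant is monic in $\lambda$, so each component of its zero set has infinitely many points with large $|\chi|$. These lie in the image, and so does the whole component. Thus $\Sigma_L$ is exactly the set of values \eqref{B3} at $\chi=1$.

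{\it Sums over the Roots:}
Put $\xi_j=1-y_j^2$ and $\xi_X=1-X^2$. Equation \eqref{B1} says that the $\xi_j$ are the roots of
\begin{equation}
\xi^L(\xi-\xi_A)(\xi-\xi_B)=c\,(1-\xi).\label{root}
\end{equation}
Write $y_j=\pm\eta_j$ with $\re\eta_j\ge0$. A root is {\it flipped} if the minus sign is taken, and $S$ is the set of flipped roots. Excitations are labelled in a similar way in \cite{GP,LYZ}. For $\re\eta\ge0$, $\eta\neq1$, define $\rho=|1-\eta^2|$ and
\[
s=\sigma+\ii\tau=\ln\frac{1+\eta}{1-\eta}\pmod{2\pi\ii}.
\]
Then $\sigma\ge0$, and $\eta=\tanh(s/2)$ gives
\begin{equation}
\cosh\sigma+\cos\tau=\frac2\rho,\quad 2\eta=\rho(\sinh\sigma+\ii\sin\tau).\label{oval}
\end{equation}

Let $R=|c|^{1/L}$. For large $L$ every solution has $R\le200$. Otherwise Rouch\'e's theorem would leave a single root in $|\xi|\le101$, with $|y|\le1/2$. All others would have $|y|\ge10$, contradicting \eqref{B2}. We set
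\[
\theta=\sqrt{(R-1)_+},\qquad \eps=\frac{\ln L}{L},\qquad \delta=\theta+\sqrt\eps .
\]

For $c\notin(-\infty,0)$ define, with the principal logarithm,
\begin{gather*}
w(t)=\frac{t^2(1+t^2)^{-L}}{(t^2+A^2)(t^2+B^2)},\qquad \Lambda=\ln(1+cw),\\
P=\frac1\pi\int_0^\infty\frac{\Lambda\,\dd t}{1+t^2},\qquad
D=\frac1\pi\int_0^\infty\frac{t^2\Lambda\,\dd t}{1+t^2}.
\end{gather*}
By \eqref{B1} and continuity from $t=\infty$, $\Lambda$ equals $\sum_j\ln(t^2+\eta_j^2)$ minus its value at $c=0$. The elementary integrals
\begin{gather*}
\int_0^\infty\ln\Bigl(1+\frac{\eta^2}{t^2}\Bigr)\dd t=\pi\eta,\\
\int_0^\infty\frac{\ln(t^2+\eta^2)}{1+t^2}\dd t=\pi\ln(1+\eta)
\end{gather*}
then give $\sum\eta_j=L+|A|+|B|+P+D$ and $\prod(1+\eta_j)=2^L(1+|A|)(1+|B|)e^P$. Also $\prod\eta_j=|AB|$, which for $AB\ne0$ follows from $\Lambda(0)=0$. For $c<0$ we define $\eta_j$, $P$ and $D$ as limits along a sequence of non-real $c$. These identities and the estimates below pass to the limit.

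Introduce
\begin{equation}
\ell=\sum_X\ln\frac{1+X_+}{1-X_+},\qquad \lambda_*=\frac\ell4-\frac{A_++B_+}2 .\label{lstar}
\end{equation}
The first condition in \eqref{B2} becomes $(-1)^{|S|}|AB|=AB$. The second condition and \eqref{B3} become
\begin{gather}
\sum_Ss_j=\ell+P\pmod{2\pi\ii},\label{con}\\
4(\lambda-\lambda_*)=2\sum_S\eta_j-\ell-P-D.\label{en}
\end{gather}

We claim that, uniformly for $R\le200$,
\begin{equation}
P=LG+\mathcal O(\delta\ln L),\quad D=LH+\mathcal O(\delta^3\ln L),\label{PD}
\end{equation}
where
\[
(G,H)=\frac1\pi\int_0^\theta\ln\Bigl(\frac{1+\theta^2}{1+t^2}\Bigr)\frac{(1,t^2)}{1+t^2}\,\dd t .
\]
For small $\theta$ one has $G\sim2\theta^3/(3\pi)$ and $H\sim2\theta^5/(15\pi)$.

To prove \eqref{PD}, take $c\neq0$ and define $T$ by $1+T^2=(1+\theta^2)e^{5\eps}$, so that $L^{-1/2}\le T\le C\delta$. For $t\ge T$ we have $|c|w\le L^{-5}t^{-2}$, and this range contributes $\mathcal O(L^{-4})$. On $(0,T]$ the function $f=\ln(|c|w)$ satisfies
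\begin{gather*}
f=L\ln\frac{R}{1+t^2}+\mathcal O(1+|\ln t|),\\
|\Lambda-f_+|\le\pi-\ln(1-e^{-|f|}).
\end{gather*}
Only the last logarithm needs attention. We have
\[
\frac{tf'}2=1-\frac{Lt^2}{1+t^2}-\sum_X\frac{t^2}{t^2+X^2}.
\]
Let $t_*\le1$ be the zero of this decreasing function, or $t_*=0$ if it has none. The term proportional to $L$ gives $|f'|\ge L|t-t_*|/C$. Hence the set $\{|f|\le h\}$ has measure at most $C\sqrt{h/L}$. The last logarithm therefore contributes at most $C\int_0^\infty\sqrt{h/L}\,(e^h-1)^{-1}\dd h=\mathcal O(L^{-1/2})$. This proves the estimate for $P$. The weight $t^2\le T^2$ gives the one for $D$.

We also need the positions of the roots. If $R$ is bounded away from zero and $L$ is large, each root is of at least one of three types:
\begin{itemize}
\item {\it null}: $|\xi-1|\le L^{-4}$;
\item {\it regular}: $|\ln(|\xi|/R)|\le10\eps$;
\item {\it bound to $X$}: $|\xi-\xi_X|\le L^{-4}$, where $|\xi_X|>Re^{9\eps}$.
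\end{itemize}
Indeed, by \eqref{root} the roots are bounded, every non-null root has $|\xi|\ge Re^{-5\eps}$, and every root at distance at least $L^{-4}$ from $\xi_A$ and $\xi_B$ has $|\xi|\le Re^{9\eps}$. Rouch\'e's theorem on $|\xi-\xi_X|=L^{-4}$ gives exactly one bound root for each $X$ with $|\xi_X|>Re^{9\eps}$. Null roots contribute $\mathcal O(1/L)$ in total to the sums in \eqref{con} and \eqref{en}.

Given a convergent sequence of rates, we may assume that $R$ converges too. The cases $\lim R<1$ and $\lim R\ge1$ produce the two parts of the spectrum.

{\it Bands:}
A {\it cluster} consists of a number $\rho\in(0,1)$, a subset $I\subset\{A,B\}$, and $n\ge0$ points $\eta_j$, not necessarily distinct, on the oval $|1-\eta^2|=\rho$, $\re\eta>0$. We require
\begin{equation}
\prod_{j=1}^n\frac{1+\eta_j}{1-\eta_j}=\prod_{X\in I}\frac{1+X}{1-X},\quad n\equiv|I|\ ({\rm mod}\ 2).\label{cluster}
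\end{equation}
We also require $|1-X^2|>\rho$ for each $X$ in the symmetric difference $F=I\triangle\{X:X>0\}$. Let $\mathcal B$ be the set of values
\begin{equation}
\lambda=\frac12\sum_{j=1}^n\eta_j-\frac12\sum_{X\in I}X\label{clrate}
\end{equation}
over all clusters. The empty cluster shows that $0\in\mathcal B$. By \eqref{cluster}, every cluster with $n\le1$ has $\lambda=0$.

Suppose that $R\to\rho\in(0,1)$. Then $P,D\to0$, and by \eqref{root} any null root is bound to some $X=0$. By \eqref{oval} the regular roots have $\sigma_j\ge1/C$, while $\sum_S\sigma_j\to\ell$. So $|S|$ is bounded, and the flipped roots converge along a subsequence. Call the limits on the oval $\eta_1,\dots,\eta_n$. The other limits are points $|X|$ with $|\xi_X|>\rho$, and these $X$ define $F$ and hence $I$.

Equations \eqref{con}, \eqref{en} and the sign condition now turn into \eqref{cluster} and \eqref{clrate}. If some $X=0$, we fix the parity by adding it to or removing it from $I$, which changes nothing else. If $R\to0$, each nonzero $\xi_X$ attracts one root. All other roots tend to $\xi=0$, where $\sigma=\infty$, so they are not flipped, and we obtain a cluster with $n=0$. In all cases the limiting rate is in $\mathcal B$.

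Conversely, take a cluster with $n\ge2$ and write $1-\eta_j^2=e^{\zeta_0+\ii\phi_j}$. On replacing $\zeta_0$ by $\zeta$, the first product in \eqref{cluster} becomes a holomorphic function $\Phi(\zeta)$ on $\re\zeta<0$. It is not constant, since it diverges as $\re\zeta\to-\infty$. By Hurwitz's theorem, small changes of the angles $\phi_j$ lead to nearby clusters.

If the $j$th point of a cluster equals $\xi_X$, then the points $\xi_Xe^{\ii(\phi_l-\phi_j)}$ satisfy \eqref{cluster}. As $n\ge2$, this is a nontrivial real-analytic condition on the angles. We may therefore assume that no point equals $\xi_A$ or $\xi_B$.

Let $c=e^{L\zeta}$, with $\zeta$ in a small disc about $\zeta_0$, and let $Q(\xi)=(\xi-\xi_A)(\xi-\xi_B)/(1-\xi)$. Roots $\xi=e^x$ of \eqref{root} are obtained from
\begin{equation}
x=\zeta+\frac{2\pi\ii m}{L}-\frac1L\ln Q(e^x),\qquad m\in\mathbb Z.\label{log}
\end{equation}
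Choose distinct integers $m_j$ with $2\pi m_j/L\to\phi_j$. The contraction principle gives $n$ distinct roots, holomorphic in $\zeta$ and tending to $e^{\zeta+\ii\phi_j}$. Flip these and the bound roots labelled by $F$. The latter are holomorphic too: if $\xi_A=\xi_B$, they solve $\xi-\xi_A=\pm e^{L\zeta/2}[(1-\xi)\xi^{-L}]^{1/2}$.

The sign condition holds by \eqref{cluster}. The exponential of \eqref{con} is a holomorphic equation in $\zeta$ that converges uniformly to $\Phi(\zeta)=\Phi(\zeta_0)$. By Hurwitz's theorem it has solutions $\zeta_L\to\zeta_0$, and their rates tend to \eqref{clrate}. Hence every point of $\mathcal B$ is a limit of rates.

{\it Continuum:}
Define an even, $2\pi$-periodic function $\Gamma$ and a closed region $K$ by
\begin{equation}
\begin{gathered}
\Gamma(\tau-\sin\tau)=\sinh\sigma-\sigma,\quad \cosh\sigma=2-\cos\tau,\\
K=\{Z\in\mathbb C:\ \re Z\ge\Gamma(\im Z)\},
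\end{gathered}\label{K}
\end{equation}
where $\tau\in\mathbb R$ and $\sigma\ge0$. Put $\kappa(\rho)=\rho$ for $\rho\le1$, and $\kappa(\rho)=\sqrt{\rho-1}/\arctan\sqrt{\rho-1}$ for $\rho>1$. This function is Lipschitz near $\rho=1$. The two facts behind our analysis are
\begin{equation}
K+K\subset K,\qquad Z(\eta):=\frac{2\eta}{\kappa(\rho)}-s\in K ,\label{geom}
\end{equation}
the second for all $\eta\ne1$ with $\re\eta\ge0$.

To prove them, write $\xi=1-\eta^2=e^{r+\ii\phi}$ with $0\le\phi\le2\pi$. For $\rho=1$, Eq.~\eqref{oval} shows that $Z$ traces the arch of $\partial K$ from $0$ to $2\pi\ii$. Its tangent $\partial_\phi Z=\ii\eta$ has argument $(\phi+\pi)/4$. Thus $\Gamma$ is concave on $[0,2\pi]$, with slopes $\pm1$ at the ends. Being a concave increasing function of the distance to $2\pi\mathbb Z$, it is subadditive, and so $K+K\subset K$.

For $\rho<1$ we have $Z=\sinh\sigma-\sigma-\ii(\tau-\sin\tau)$ with $\cosh\sigma>2-\cos\tau$, so $Z\in K$. For $\rho>1$ the choice of $\kappa$ makes $Z$ run from $0$ to $2\pi\ii$ again. Here $1<\kappa<\rho$ and $2\partial_r\ln\kappa=(\rho-\kappa)/(\rho-1)$. With $W=[\eta+(\kappa-1)/\eta]/\kappa$, differentiation gives
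\[
\partial_\phi Z=\ii W,\qquad
\partial_rZ=W\Bigl[1-\frac{\rho-\kappa}{\rho-1}\,\frac{\xi-1}{\xi-\kappa}\Bigr].
\]
Since $\re W>0$ for $0<\phi<2\pi$, $\im Z$ increases with $\phi$. The bracket has nonnegative real part, because
\[
\Bigl|\frac{\xi-1}{\xi-\kappa}\Bigr|\le1+\frac{\kappa-1}{\rho-\kappa}=\frac{\rho-1}{\rho-\kappa}.
\]
At fixed $\im Z$, the $r$-derivative of $\re Z$ is therefore $\re(\overline W\partial_rZ)/\re W\ge0$. The curve moves into $K$ as $r$ grows from $0$, which proves \eqref{geom}.

Now take a bounded sequence of rates with $\lim R\ge1$. Every non-null root has $2\re\eta_j=\rho_j\sinh\sigma_j\ge Re^{-10\eps}\sigma_j$. For $R>1$, Eqs.~\eqref{con}--\eqref{PD} then give
\[
4\re(\lambda-\lambda_*)\ge L(\theta^2G-H)-C(1+\delta\ln L).
\]
The definition of $G$ and $H$ shows that $\theta^2G-H\ge\theta^5/C$. Hence $\theta=\mathcal O(L^{-1/5})$. It follows that $R\to1$, the errors in \eqref{PD} vanish, and $\sum_S\sigma_j=\mathcal O(L^{2/5})$. Since $(\im\eta)^2\le\rho-1+(\re\eta)^2$, regular roots obey
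\begin{equation}
|\eta_j|\le C(\sigma_j+\delta),\label{small}
\end{equation}
so that $\sum_S|\eta_j|=\mathcal O(L^{4/5})$.

Divide \eqref{en} by $\kappa=\kappa(R)\to1$ and use \eqref{con}. Modulo $2\pi\ii$,
\begin{multline}
4(\lambda-\lambda_*)=\sum_S\Bigl(\frac{2\eta_j}{\kappa}-s_j\Bigr)\\
+L\Bigl(G-\frac{G+H}{\kappa}\Bigr)+o(1).\label{split}
\end{multline}
The second term is nonnegative, because integration by parts gives
\[
G-\frac{G+H}\kappa=\frac2\pi\int_0^\theta\Bigl(\arctan t-\frac t\kappa\Bigr)\frac{t\,\dd t}{1+t^2}
\]
and $t/\arctan t$ is increasing. For the regular roots we replace $\kappa$ by $\kappa(\rho_j)$, at a total cost $\mathcal O(\eps L^{4/5})=o(1)$. Each of their terms then lies in $K$.

A bound root tends to $|X|$, where $X=0$ or $|X|\ge\sqrt2$. In the first case its term vanishes in the limit. In the second it tends to $2|X|-\ln\frac{|X|+1}{|X|-1}+\ii\pi$. This lies on $\partial K$ at $|X|=\sqrt2$ and moves to the right as $|X|$ grows. By \eqref{geom}, the limiting rate belongs to $\lambda_*+K/4$.

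To fill this region we take $c=e^{L\zeta}$ and $\zeta=\omega L^{-2/3}$, with $\omega$ in a compact subset of $\re\omega>0$. The function $Q$ has no zeros or poles in a thin annulus just outside the unit circle. Denote its winding number there by $N-L$, so that $N=L-1+\#\{X:|\xi_X|\le1\}$.

For bounded $x$ with $\re x$ of order $L^{-2/3}$, the function $\ln Q(e^x)$ is $\mathcal O(\ln L)$ and its derivative is $\mathcal O(L^{2/3})$. So \eqref{log} is again a contraction, with holomorphic solutions
\begin{equation}
x_m=\zeta+2\pi\ii m/L+\mathcal O(\eps),\quad x_{m+N}=x_m+2\pi\ii\label{grid}
\end{equation}
for $|m|\le2L$. These give $N$ distinct roots. By Rouch\'e's theorem and counting, the remaining ones are the bound roots and a single null root.

Let $S_0(\omega)$ consist of the roots \eqref{grid} with $\arg\xi$ between $0$ and $\im\zeta$. For them $x=\ln\xi$ is small, and to leading order
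\[
\eta=-\ii\,{\rm sgn}(\im x)\sqrt x,\qquad s=2\eta,\qquad 2\eta-s=\tfrac23x\eta .
\]
By \eqref{grid}, the sums of $s$ and of $2\eta-s$ over $S_0$ are Riemann sums for $\frac L\pi\int_\zeta^{\re\zeta}x^{1/2}\dd x$ and $\frac L{3\pi}\int_\zeta^{\re\zeta}x^{3/2}\dd x$. The upper limits cancel against \eqref{PD}, leaving
\begin{equation}
\begin{gathered}
P-\sum_{S_0}s_j=\frac{2\omega^{3/2}}{3\pi}+o(1),\\
D-\sum_{S_0}(2\eta_j-s_j)=L^{-2/3}\Bigl[\frac{2\omega^{5/2}}{15\pi}+o(1)\Bigr].
\end{gathered}\label{sea}
\end{equation}
These estimates are uniform in $\omega$ and hold for any $c$ of modulus $|e^{L\zeta}|$. They survive adding or removing the null root, or $\mathcal O(\ln L)$ roots \eqref{grid} with $\arg\xi=\mathcal O(L^{-2/3})$.

Continue $\sqrt{1-e^x}$ analytically from the strip $0<\im x<2\pi$ to the half-plane $\re x>0$, and let $y_m$ be its value at $x_m$ for $1\le m\le N$. This flips $S_0(\omega)$, up to $\mathcal O(\ln L)$ roots of the kind just mentioned. Reverse the signs of finitely many further roots, forming a set $S_1$, whose angles tend to prescribed values $\phi_j\in(0,2\pi)$. Leave the bound roots unflipped, and fix the null root by $\prod y_j=AB$. If $AB=0$, the null root is exactly $y=0$.

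The quantity $\chi$ in \eqref{B2} is now holomorphic in $\omega$. By \eqref{sea} it converges to $\exp[\ell+2\omega^{3/2}/(3\pi)-\sum_{S_1}s_j]$, where the $s_j$ are evaluated at $\xi=e^{\ii\phi_j}$. Suppose that, for some integer $k$,
\begin{equation}
\frac{2\omega^{3/2}}{3\pi}=\sum_{S_1}s_j-\ell-2\pi\ii k\label{omega}
\end{equation}
has a solution with $\re\omega>0$. Hurwitz's theorem then gives exact solutions of $\chi=1$ that converge to it. By \eqref{en} and \eqref{sea}, their rates satisfy
\begin{multline}
4(\lambda-\lambda_*)=2\pi\ii k+\sum_{S_1}(2\eta_j-s_j)\\
-L^{-2/3}\Bigl[\frac{2\omega^{5/2}}{15\pi}+o(1)\Bigr].\label{built}
\end{multline}

Equation \eqref{omega} is solvable for every $k$ once $\sum_{S_1}\sigma_j>\ell$. Take one root at an arbitrary angle, which contributes an arbitrary interior point of the arch. Add $n$ pairs at angles $\phi$ and $2\pi-\phi$, chosen so that $2n(\sinh\sigma-\sigma)$ equals a given $h>0$. They shift \eqref{built} by $h$ modulo $2\pi\ii$. Their total $2n\sigma$ grows like $n^{2/3}$ and exceeds $\ell$ for large $n$. The limits so obtained are dense in $K$, so every point of $\lambda_*+K/4$ is a limit of rates.

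We have shown that $\Sigma_L\to\Sigma=\mathcal B\cup(\lambda_*+K/4)$. We next examine this set in each phase.

{\it Low and High Density Phases:}
The equations are symmetric in $\alpha$ and $\beta$. Here we take $\alpha<1/2$ and $\alpha\le\beta\le1$. Put $u=\ln a>0$, $v=\ln b\in[-\infty,u]$ and $g_n(x)=\frac n2\tanh\frac x{2n}$, so that $A=2g_1(u)$ and $B=2g_1(v)$.

In a cluster with $n\ge2$, the sum $\ell_I=\sum\sigma_j>0$ is the logarithm of the product over $I$ in \eqref{cluster}. Applying \eqref{oval} to the smallest $\sigma_j$, and using the convexity of $\sinh$, we get
\[
\frac2\rho\le1+\cosh\frac{\ell_I}n,\qquad \frac12\sum_j\re\eta_j\ge g_n(\ell_I).
\]
Both are equalities when all $s_j=\ell_I/n$. Clusters with given $n$ and $I$ therefore exist precisely when the parity is right, $\ell_I>0$, and $|X|<\tanh(\ell_I/2n)$ for all $X\in F$. This excludes $I=\emptyset$ and $I=\{B\}$. The $n$th band exists for $v<u/n$ if $n$ is odd, and for $v>-u/(n+1)$ if $n$ is even. Its smallest real part is
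\begin{equation}
\lambda_n=\begin{cases}g_n(u)-g_1(u),&n\text{ odd},\\ g_n(u+v)-g_1(u)-g_1(v),&n\text{ even}.\end{cases}\label{edges}
\end{equation}

For $n=2$ we have $\tau_2=-\tau_1$, and hence $\sigma_1=\sigma_2=(u+v)/2$. This band is a real interval, with dispersion
\begin{equation}
\lambda=\alpha+\beta-1+\frac{ab-1}{ab+1+2\sqrt{ab}\cos\tau}.\label{real}
\end{equation}
For $n\ge3$ take $(\tau_j)=(2t,-t,-t,0,\dots,0)$ with $t$ small, and adjust $\rho$ so that $\sum\sigma_j=\ell_I$. Then $4\im\lambda=\rho(\sin2t-2\sin t)\ne0$, so non-real points accumulate at $\lambda_n$.

For $x>0$, $g_n(x)$ increases with $n$ to $x/4$. The lowest edges are therefore found by comparing $\lambda_2$, $\lambda_3$ and $\lambda_4$, and $\lambda_*$ exceeds $\lambda_3$ and, for $v\ge0$, also $\lambda_4$. For even $n$ one has $\partial_v\lambda_n<0$ when $|v|<(u+v)/n$. Moreover $\lambda_2=\lambda_3$ at $v=-u/3$, and $\lambda_4=\lambda_3$ at $v=u/3$. Hence the real band is lowest whenever it exists. The lowest non-real band is $n=3$ for $v<u/3$, and $n=4$ otherwise.

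To identify the gap for $\alpha<\beta$, we must exclude nonzero rates that tend to $0$. Such a sequence has $\lim R<1$ and a limiting cluster with $n\le1$. Apart from a possible root $y=0$, its flipped roots are then $\eta_1\to A$ and, if $B>0$, $\eta_2\to B$. Since $w\le(t^2+A^2)^{-1}$, Eq.~\eqref{con} gives $(s_1-u)+(s_2-v)=\mathcal O(|c|)$, the second term being absent if $B\le0$. But \eqref{root} gives
\[
|s_1-u|\ge|c|\,|\xi_1|^{-L}/C,\qquad |s_2-v|\le C|c|\,|\xi_2|^{-L}.
\]
Here $0<\xi_A<1$, and $\xi_A<\xi_B$ if $B>0$. This forces $c=0$ for large $L$, and then $\lambda=0$.

{\it Coexistence Line:}
The band analysis above includes $\alpha=\beta<1/2$. There $\lambda_2=0$, so the real band \eqref{real} reaches the origin. The non-real part of $\Sigma$ starts at $\lambda_4>0$.

{\it Maximal Current Phase:}
For $\alpha,\beta\ge1/2$ we have $\ell=\lambda_*=0$. Since $|a|,|b|\le1$, Eq.~\eqref{cluster} forces $n=0$, and $\Sigma=K/4$. This set meets the imaginary axis at the points $\ii\pi k/2$. Fix $k\ge1$. With $S_1$ empty, \eqref{omega} is solved by $\omega_k=(3\pi^2k)^{2/3}e^{-\ii\pi/3}$, and \eqref{built} gives rates with
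\begin{equation}
4\lambda=2\pi\ii k+L^{-2/3}\bigl[\tfrac25\ii\pi k\,\omega_k+o(1)\bigr].\label{tip0}
\end{equation}

We show that no sequence $\lambda\to\ii\pi k/2$ is less damped. We may assume $\re\lambda=\mathcal O(L^{-2/3})$, and we already know that $R\to1$.

First we count the roots with $|\xi-1|\le d$, where $d$ is a large fixed multiple of $\delta^2$. The difference of the two sides of \eqref{root} has modulus at least $L^{-2}/2$ at $\xi=1+d$, and at most $Ce^{5Ld}$ within distance $4d$ of that point. Jensen's formula bounds the count by $CLd$. All other roots have $|\eta_j|\le C\sigma_j$, by \eqref{small} or because they are bound. With \eqref{con} and \eqref{PD} this gives
\[
\sum_S|\eta_j|=\mathcal O(L\delta^3),\qquad\lambda=\mathcal O(L\delta^3).
\]
As $k\ne0$, it follows that $\theta\ge L^{-1/3}/C$.

Next, \eqref{con}--\eqref{PD} give
\begin{align*}
4\re\lambda&=\sum_S(\rho_j\sinh\sigma_j-\sigma_j)-\re D\\
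&\ge L\theta^5/C+\tfrac17\sum_S\sigma_j^3-C\theta^3\ln L .
\end{align*}
So $\theta$ is of exact order $L^{-1/3}$ and $\sum_S|\eta_j|=\mathcal O(1)$. Also no bound root is flipped, and $\max_S|\eta_j|=\mathcal O(L^{-2/9})$. In particular $\sum_S(2\eta_j-s_j)\to0$ with principal values of $s_j$. Comparing \eqref{con} with \eqref{en}, we find $\sum_Ss_j=P+2\pi\ii k$ exactly.

We use this identity with a Lagrange multiplier. Put $\omega=L^{2/3}\ln R+\ii\im\omega_k$, $\zeta=\omega L^{-2/3}$ and $E_j=2\eta_j-s_j-\zeta s_j/3$. Then
\[
4\lambda-2\pi\ii k=\sum_SE_j+\frac\zeta3(P+2\pi\ii k)-D .
\]
For a small regular root with $\phi=\arg\xi$, expansion gives
\[
\re E=-\tfrac23(\phi-\im\zeta)\im\eta+\mathcal O(\eps|\eta|+|\zeta||\eta|^3+|\eta|^5).
\]
The errors sum to $\mathcal O(L^{-8/9})$ over $S$, and also over $S_0(\omega)$. The signs of $\im\eta$ and $\phi$ are opposite, so the main term is negative just when $\phi$ lies between $\im\zeta$ and $0$. Roots with $\phi=0$ and the null root are negligible. Replacing $S$ by $S_0(\omega)$ therefore gives a lower bound, and \eqref{sea} yields
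\[
4L^{2/3}\re\lambda\ge\re\Bigl[\frac{4\omega^{5/2}}{45\pi}+\frac{2\pi\ii k\omega}3\Bigr]-o(1).
\]
The derivative of the main term with respect to $\re\omega$ is $\frac2{9\pi}\re\omega^{3/2}$. It changes sign once, from negative to positive, at $\omega=\omega_k$. The minimum is $\re(\frac25\ii\pi k\omega_k)$, which is the value attained in \eqref{tip0}.

The statements proved above can be collected as follows.

\noindent{\it All phases: $\alpha,\beta>0$.}
\begin{equation}
\Sigma_L\longrightarrow\Sigma=\mathcal B\,\cup\,\bigl(\lambda_*+\tfrac14K\bigr),\label{main}
\end{equation}
with $\mathcal B$ given by \eqref{cluster} and \eqref{clrate}, $\lambda_*$ by \eqref{lstar}, and $K$ by \eqref{K}. The shape of the second set does not depend on $\alpha$ or $\beta$. Its boundary has right-angled spikes at $\lambda_*+\ii\pi k/2$, $k\in\mathbb Z$. They are joined by arches of depth $[\sqrt2-\ln(1+\sqrt2)]/2$.

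\noindent{\it Low density phase and coexistence line: $\alpha<1/2$, $\alpha\le\beta\le1$.}
Let $\lambda_{\rm osc}$ be the infimum of $\re\lambda$ over the non-real points of $\Sigma$, and let $\lambda_{\rm gap}$ be the limit of the spectral gap. Then
\begin{equation}
(\lambda_{\rm gap},\lambda_{\rm osc})=\begin{cases}
(\lambda_3,\lambda_3),& b\le a^{-1/3},\\
(\lambda_2,\lambda_3),& a^{-1/3}<b<a^{1/3},\\
(\lambda_2,\lambda_4),& a^{1/3}\le b\le a,
\end{cases}\label{phases}
\end{equation}
where
\begin{align*}
\lambda_2&=\alpha+\beta-2/[1+(ab)^{1/2}],\\
\lambda_3&=\alpha+1-3/[1+a^{1/3}],\\
\lambda_4&=\alpha+\beta+1-4/[1+(ab)^{1/4}].
\end{align*}
Exchanging $\alpha$ and $\beta$ gives the high density phase.

\noindent{\it Maximal current phase: $\alpha,\beta\ge1/2$.}
Here $\Sigma=K/4$. For each integer $k\ge1$ there are rates
\begin{equation}
\lambda=\frac{\ii\pi k}2+\frac{\pi k}{10}\Bigl(\frac{3\pi^2k}{L}\Bigr)^{2/3}\bigl(e^{\ii\pi/6}+o(1)\bigr).\label{tip}
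\end{equation}
They are asymptotically the least damped at this frequency: every sequence of rates tending to $\ii\pi k/2$ satisfies
\begin{equation}
\liminf_{L\to\infty}L^{2/3}\re\lambda\ge\frac{\sqrt3\,\pi k}{20}(3\pi^2k)^{2/3}.\label{tipbound}
\end{equation}

{\it Discussion:}
The values of $\lambda_{\rm gap}$ in \eqref{phases} are those of de Gier and Essler \cite{dGE05}. Individual higher levels, and the absence of slow oscillations on the coexistence line, were studied in \cite{dGE06}, and we claim no priority for particular band edges. What is new is the whole set \eqref{main}, the proof that nothing else occurs, and the sharp result \eqref{tip}, \eqref{tipbound}.

The full spectrum shows what happens at the transition line $b=a^{-1/3}$ of \cite{dGE05}. The real band, whose edge is the domain wall rate \cite{DS}, shrinks to a point and disappears there. Beyond this line the gap is the tip of a complex band, so oscillating modes exist with damping arbitrarily close to the gap. A similar exchange of bands takes place at $b=a^{1/3}$, where it affects $\lambda_{\rm osc}$ but not the gap.

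The frequencies in \eqref{tip} are the multiples of $2\pi J$, where $J=1/4$ is the maximal current. The dependence $k^{5/3}L^{-2/3}$ agrees with the $\mu^{5/3}L^{-2/3}$ behaviour of the current cumulant generating function \cite{Laz}, continued formally to a counting parameter $\mu\in2\pi\ii\mathbb Z$. Thus the spectrum contains a diverging time scale $L^{2/3}$ in addition to the KPZ scale $L^{3/2}$.

Our results describe the spectrum as a set. They do not give the density of levels or the weights of the modes in observables. The proof relies on the decoupled equation \eqref{root}, and it does not cover partially asymmetric hopping.

\end{document}
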